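\documentclass{amsart}
\usepackage{mathtools, amssymb}
\usepackage[utf8]{inputenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\arrows}{\longrightarrow}
\newcommand{\narrows}{\mathrel{\mspace{7mu}\not\mspace{-7mu}\longrightarrow}}
\newcommand{\pow}[2]{{}^{#1}#2}
\newcommand{\rs}{\mathbin{\upharpoonright}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cH}{\mathcal{H}}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title{Partition types among weakly scattered orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

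\begin{abstract}
Lambie-Hanson and Weinert proved that, if $\kappa^{<\kappa}=\kappa$, then for every weakly $\kappa$-scattered order type $\varphi$ of size $\kappa$ there is another such type $\tau$ with $\tau\arrows(\varphi,n)^2$ for all finite $n$. They asked whether one can have $\varphi\leqslant\tau\arrows(\tau,3)^2$. For uncountable $\kappa$ we obtain $\varphi\leqslant\tau\arrows(\tau,\aleph_0)^2$, and even $\tau\arrows(\tau,\mu)^2$ for every $\mu<\kappa$ such that $\kappa\arrows(\kappa,\mu)^2$. For $\kappa=\aleph_0$ we show that the answer is negative. We also show that the cardinal arithmetic cannot be omitted, even from the original theorem: consistently, $\tau\narrows(\varphi,3)^2$ whenever $\tau$ has size $\aleph_1$ and $\varphi$ is the type of an uncountable set of reals.
\end{abstract}
\maketitle

\section{Introduction}

Call a linear order type $\tau$ a \emph{partition type} if $\tau\arrows(\tau,3)^2$, that is, if every triangle-free graph on an order of type $\tau$ has an independent set of type $\tau$. This paper asks whether the partition types are cofinal, under embeddability, among the scattered orders and among the following generalisations of them, which are due to D\v{z}amonja and Thompson \cite{DT}.

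\begin{definition}
Let $\kappa$ be an infinite regular cardinal. A nonempty linear order $S$ is \emph{$\kappa$-saturated} if, whenever $A<B$ are subsets of $S$ of size less than $\kappa$, some $c\in S$ satisfies $A<c<B$. An order is \emph{weakly $\kappa$-scattered} if it has no $\kappa$-saturated suborder.
\end{definition}

The weakly $\aleph_0$-scattered orders are just the scattered ones. Our starting point is a theorem of Lambie-Hanson and Weinert, who note that its countable case is probably due to Galvin.

\begin{theorem}[{\cite[Theorem 3.1]{LW}}]\label{thm:LW}
Let $\kappa^{<\kappa}=\kappa$. For each weakly $\kappa$-scattered type $\varphi$ of size at most $\kappa$, some weakly $\kappa$-scattered type $\tau$ of size at most $\kappa$ satisfies $\tau\arrows(\varphi,n)^2$ for all $n<\omega$.
\end{theorem}

They ask in \cite[Question 7.3]{LW} whether it is consistent, for some regular $\kappa$, that $\tau$ can always be taken to be a partition type above $\varphi$, and they suggest $\aleph_0$ as the natural candidate. Their \cite[Question 1.6]{LW} asks, among other things, whether the conclusion of Theorem \ref{thm:LW} holds with no assumption on cardinal arithmetic. Our main result answers the first question positively.

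\begin{theorem}\label{thm:main}
Let $\kappa^{<\kappa}=\kappa>\aleph_0$, and let $\varphi$ be a weakly $\kappa$-scattered type of size at most $\kappa$. There is a weakly $\kappa$-scattered type $\tau\geqslant\varphi$ of size $\kappa$ such that, for every cardinal $\mu<\kappa$,
\[
\tau\arrows(\tau,\mu)^2\quad\text{if and only if}\quad\kappa\arrows(\kappa,\mu)^2 .
\]
In particular, $\tau\arrows(\tau,\aleph_0)^2$.
\end{theorem}

The implication from left to right holds for any type of size $\kappa$, so the range of $\mu<\kappa$ is best possible. Unless $\kappa$ is weakly compact, both relations fail for all $\mu\geqslant\kappa$, and the restriction on $\mu$ is immaterial.

Neither hypothesis on $\kappa$ can be omitted. Sets of reals do not embed $\omega_1$ and so are weakly $\aleph_1$-scattered. The next result therefore shows that the conclusions of Theorems \ref{thm:LW} and \ref{thm:main} for $\kappa=\aleph_1$ are both independent of ZFC.

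\begin{theorem}\label{thm:forcing}
It is consistent, relative to \textup{ZFC}, that $\tau\narrows(\varphi,3)^2$ whenever $\tau$ is a linear order type of size at most $\aleph_1$ and $\varphi$ is the type of an uncountable set of reals.
\end{theorem}

At $\aleph_0$ there is an outright obstruction.

\begin{theorem}\label{thm:countable}
Let $\tau$ be a countable scattered type with a closed interval $[u,v]$ that embeds $\omega^\omega$ and embeds $(\omega^k)^*$ for every $k<\omega$. Then $\tau\narrows(\tau,3)^2$. In particular, no countable scattered partition type embeds $\omega^\omega+(\omega^\omega)^*$.
\end{theorem}

\begin{corollary}
Let $\kappa^{<\kappa}=\kappa$. The partition types are cofinal among the weakly $\kappa$-scattered types of size $\kappa$ if and only if $\kappa$ is uncountable.
\end{corollary}

We recall the closest earlier work. Erd\H{o}s and Rado prove $\eta\arrows(\eta,\aleph_0)^2$ in \cite[Theorem 6]{ER}, and Erd\H{o}s, Milner and Rado obtain relations of this kind for uncountable saturated orders in \cite{EMR}. By Erd\H{o}s and Hajnal \cite{EH}, countable scattered types have only trivial relations with second entry $\aleph_0$. Theorem \ref{thm:main} shows that this contrast does not persist at uncountable cardinals. Chang \cite{Ch} proves that $\omega^\omega$ is a partition type, and Larson \cite{La} gives a short proof for all finite cliques and treats $(\omega\omega^*)^\omega$ as well. Schipperus \cite{Sc} shows that the partition ordinals are cofinal in $\omega_1$. By Theorem \ref{thm:countable}, his result does not extend from well-orders to scattered orders. The work in \cite{LW} on cardinal characteristics is continued in \cite{CGW}, and polarised relations for order types are studied in \cite{KW}. We know of no earlier improvement of Theorem \ref{thm:LW}.

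Section \ref{sec:prelim} collects three standard lemmas. Theorems \ref{thm:main}, \ref{thm:forcing} and \ref{thm:countable} are proved in Sections \ref{sec:weak}, \ref{sec:forcing} and \ref{sec:countable}, which can be read independently. Section \ref{sec:questions} lists what is left open.

\subsection{Notation}
We write $\varphi\leqslant\tau$ if $\varphi$ embeds into $\tau$, and $\varphi^*$ for the reverse of $\varphi$. The type of the rationals is $\eta$. We do not always distinguish an order from its type. For subsets of an order, $A<B$ means that every element of $A$ lies below every element of $B$. For an ordinal $\alpha$, the set $\pow{\alpha}{L}$ of $\alpha$-sequences from $L$ is ordered by first differences. Sums of orders are lexicographic, and $\omega^k$ and $\omega^\omega$ are ordinal powers.

Graphs have no loops. The relation $\tau\arrows(\varphi,\mu)^2$ says that every graph on an order of type $\tau$ has an independent set of type $\varphi$ or a clique of \emph{cardinality} $\mu$. In forcing, $q\leqslant p$ means that $q$ is stronger.

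\section{Preliminaries}\label{sec:prelim}

By an \emph{interval} of a saturated order we mean a set $\{x:a<x<b\}$, where $a<b$.

\begin{lemma}\label{lem:intervals}
Let $S$ be $\kappa$-saturated.
\begin{enumerate}
\item Every interval of $S$ is $\kappa$-saturated.
\item The intersection of a decreasing sequence of fewer than $\kappa$ intervals includes an interval.
\item A weakly increasing map from an interval into a linear order is either strictly increasing or constant on a subinterval.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), add the endpoints to the two sets to be separated. For (2), use saturation twice to find two points above all the left endpoints and below all the right endpoints. For (3), take the interval between two points with the same value.
\end{proof}

The next lemma rests on Sierpi\'nski's colouring, which compares a linear order with a well-order.

\begin{lemma}\label{lem:arithmetic}
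Suppose $\kappa$ is regular and uncountable, $\mu<\kappa$, and $\kappa\arrows(\kappa,\mu)^2$. Then there is an infinite regular $\mu'$ such that $\mu\leqslant\mu'<\kappa$ and $\nu^{<\mu'}<\kappa$ for all cardinals $\nu<\kappa$.
\end{lemma}

\begin{proof}
If $\mu\leqslant\aleph_0$, take $\mu'=\aleph_0$. Otherwise, we first show that $\nu^\theta<\kappa$ for all $\nu<\kappa$ and all infinite $\theta<\mu$. If not, take distinct $f_\xi\in\pow{\theta}{\nu}$ for $\xi<\kappa$, and join $\xi<\zeta$ when $f_\xi>f_\zeta$. The partition relation gives an increasing $\kappa$-sequence or a decreasing $\theta^+$-sequence in $\pow{\theta}{\nu}$. Along either sequence each coordinate is eventually constant, by induction on the coordinate. The length of the sequence is regular and exceeds $\theta$, so the sequence itself is eventually constant, a contradiction.

As $\kappa$ is regular, it follows that $\nu^{<\mu}<\kappa$ for all $\nu<\kappa$. If $\mu$ is regular, take $\mu'=\mu$. If it is singular, then $\nu^\mu=(\nu^{<\mu})^{\cf(\mu)}<\kappa$ for $2\leqslant\nu<\kappa$. In particular $\mu^+\leqslant2^\mu<\kappa$, and we take $\mu'=\mu^+$.
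\end{proof}

The last lemma is due to Jullien; see \cite[Chapter 10]{Ro}.

\begin{lemma}\label{lem:jullien}
Let $L$ be an infinite scattered order that embeds into $A$ or into $B$ whenever $L=A+B$. Then one of the following holds.
\begin{enumerate}
\item $L$ embeds into each of its nonempty final segments, and no copy of $L$ in $L$ is bounded above.
\item $L$ embeds into each of its nonempty initial segments, and no copy of $L$ in $L$ is bounded below.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $L+L\not\leqslant L$, since otherwise $L+1+L\leqslant L$ and hence $\eta\leqslant L$. So, for each $x$, the order $L$ embeds into exactly one of $\{y:y\geqslant x\}$ and $\{y:y<x\}$. Let $A$ be the set of $x$ of the first kind and $B$ the set of $x$ of the second. Then $L=A+B$, and every embedding of $L$ into itself maps $A$ into $A$ and $B$ into $B$. By the hypothesis, $A=L$ or $B=L$. These give (1) and (2), respectively.
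\end{proof}

\section{Weakly scattered linear orders}\label{sec:weak}

This section is devoted to Theorem \ref{thm:main}. The proof of Theorem \ref{thm:LW} passes to a new lexicographic power each time the size of the clique goes up. We build one order that absorbs all its powers of length less than $\kappa$ and is nevertheless weakly $\kappa$-scattered.

Fix $\kappa=\kappa^{<\kappa}>\aleph_0$ and a nonempty weakly $\kappa$-scattered order $P$ of size at most $\kappa$. We regard the elements of $P$ as atoms, distinct from all sequences. Define orders $L_\gamma$ for $\gamma\leqslant\kappa$ by
\[
L_0=P,\qquad L_{\gamma+1}=P+\sum_{0<\alpha<\kappa}\pow{\alpha}{L_\gamma},
\]
taking unions at limits. Thus the atoms come first, and sequences are compared by length and then by first difference. The successor operation preserves the relation of being a suborder, so the $L_\gamma$ form an increasing chain. Let $L=L_\kappa$. Then $|L|=\kappa$ and, since $\kappa$ is regular,
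\begin{equation}\label{eq:fixed}
L=P+\sum_{0<\alpha<\kappa}\pow{\alpha}{L}.
\end{equation}
The \emph{rank} of $x\in L$ is the least $\gamma$ with $x\in L_\gamma$. Each entry of a sequence has smaller rank than the sequence.

\begin{lemma}\label{lem:scattered}
$L$ is weakly $\kappa$-scattered.
\end{lemma}

\begin{proof}
Suppose that a $\kappa$-saturated order $S$ embeds into $L$. We use Lemma \ref{lem:intervals} throughout.

\begin{claim}
If $J$ is an interval of $S$ and $e:J\to L$ is an embedding, then there are an interval $J'\subseteq J$ and an embedding $e':J'\to L$ such that $e'(x)$ is an entry of $e(x)$ for every $x\in J'$.
\end{claim}

\begin{proof}
Give the atoms length $0$. The length of $e(x)$ is a weakly increasing function of $x$. It is not strictly increasing, as $J$ is not well-ordered, so it has a constant value $\alpha$ on a subinterval $I_0$. Since $P$ is weakly $\kappa$-scattered, $\alpha>0$.

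We attempt to choose decreasing intervals $I_\xi$, for $\xi\leqslant\alpha$, such that $e(x)\rs\xi$ is constant on $I_\xi$. At limits, take an interval inside all the earlier ones. Given $I_\xi$ with $\xi<\alpha$, the map $x\mapsto e(x)(\xi)$ is weakly increasing on $I_\xi$. If it is strictly increasing, it is the required $e'$. Otherwise it is constant on a subinterval $I_{\xi+1}$. The construction cannot reach $I_\alpha$, on which $e$ would be constant.
\end{proof}

Repeated use of the claim gives intervals $J_0\supseteq J_1\supseteq\cdots$ and embeddings $e_n:J_n\to L$ such that $e_{n+1}(x)$ is always an entry of $e_n(x)$. As $\kappa$ is uncountable, there is $x\in\bigcap_{n<\omega}J_n$. The ranks of the $e_n(x)$ form an infinite decreasing sequence of ordinals, a contradiction.
\end{proof}

The next proof combines the greedy construction of \cite[Lemma 2.8]{LW} and the diagonal argument of \cite[Lemma 3.2]{LW} with a closing-off argument of the kind used for the Erd\H{o}s--Rado theorem.

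\begin{lemma}\label{lem:partition}
Suppose $\mu<\kappa$ is infinite and regular, and $\nu^{<\mu}<\kappa$ for all $\nu<\kappa$. Then $L\arrows(L,\mu)^2$.
\end{lemma}

\begin{proof}
Let $B=\sum_{0<\alpha<\kappa}\pow{\alpha}{L}$ and $K=\pow{\mu}{B}$. By \eqref{eq:fixed}, $K\leqslant\pow{\mu}{L}\leqslant L$. It is therefore enough to take a graph on $K$ with no independent copy of $L$ and to find in it a clique of size $\mu$. For $Z\subseteq K$, let $N(Z)$ be the set of points adjacent to all members of $Z$. In particular, $N(\emptyset)=K$.

A \emph{position} is a triple $s=\langle p,\alpha,t\rangle$, where $p\in\pow{i}{B}$ for some $i<\mu$, $0<\alpha<\kappa$, and $t$ is a sequence from $L$ of length less than $\alpha$. For $a\in L$, let
\[
K(s,a)=\{x\in K: x\rs i=p,\text{ and $x(i)$ has length $\alpha$ and extends }t^\frown\langle a\rangle\}.
\]
If $a<b$, then $K(s,a)<K(s,b)$.

\begin{claim}\label{claim:dominate}
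For every position $s$ and every $Z\subseteq K$, there are $a\in L$ and $Y\subseteq N(Z)$ such that $|Y|<\kappa$ and every point of $K(s,a)\cap N(Z)$ has a neighbour in $Y$.
\end{claim}

\begin{proof}
Enumerate $L$ injectively as $\langle a_\zeta:\zeta<\kappa\rangle$. For as long as possible, choose $y_\zeta\in K(s,a_\zeta)\cap N(Z)$ adjacent to none of the earlier choices. If this went on for $\kappa$ steps, then $a_\zeta\mapsto y_\zeta$ would embed $L$ onto an independent set. So it fails at some $\zeta<\kappa$, and we take $a=a_\zeta$ and $Y=\{y_\xi:\xi<\zeta\}$.
\end{proof}

We construct a point $x\in K$ and a continuous increasing sequence $\langle X_i:i\leqslant\mu\rangle$ of subsets of $K$ of size less than $\kappa$, starting with $X_0=\emptyset$. Suppose that $i<\mu$ and that $x\rs i$ and $X_i$ are known. List the subsets of $X_i$ of size less than $\mu$ as $\langle Z_\xi:\xi<\alpha\rangle$, where $0<\alpha<\kappa$. The sequence $x(i)$ will have length $\alpha$. For $\xi<\alpha$ in turn, apply Claim \ref{claim:dominate} to the position $\langle x\rs i,\alpha,x(i)\rs\xi\rangle$ and the set $Z_\xi$. Let $x(i)(\xi)$ be the resulting element of $L$ and $Y_\xi$ the resulting set. Put $X_{i+1}=X_i\cup\bigcup_{\xi<\alpha}Y_\xi$.

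Since $\mu$ is regular, every $Z\subseteq X_\mu$ of size less than $\mu$ is listed at some stage. For each such $Z$ we have ensured that
\begin{equation}\label{eq:extend}
\text{if $x\in N(Z)$, then $x$ has a neighbour in $X_\mu\cap N(Z)$.}
\end{equation}
Now let $Z$ be maximal among the cliques consisting of neighbours of $x$ in $X_\mu$. If $|Z|<\mu$, then \eqref{eq:extend} contradicts maximality. Hence $|Z|\geqslant\mu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume that $\varphi\neq0$. Let $P$ have type $\varphi$, and let $\tau$ be the type of $L$. Then $\tau\geqslant\varphi$ has size $\kappa$, and it is weakly $\kappa$-scattered by Lemma \ref{lem:scattered}. If $\mu<\kappa$ and $\kappa\arrows(\kappa,\mu)^2$, then $\tau\arrows(\tau,\mu)^2$ by Lemmas \ref{lem:arithmetic} and \ref{lem:partition}. The converse follows by forgetting the order. Lemma \ref{lem:partition} always applies to $\mu=\aleph_0$.
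\end{proof}

\section{A negative partition relation from Laver reals and $P$-ideals}\label{sec:forcing}

Our aim here is Theorem \ref{thm:forcing}. We derive its conclusion from the following three statements, and then force them to hold together.

\begin{itemize}
\item[(P1)] There are a triangle-free graph $E$ on $\omega$ and sets $A_\xi\subseteq\omega$, for $\xi<\omega_1$, such that every independent set is included in some $A_\xi$ and no finitely many $A_\xi$ cover $\omega$.
\item[(P2)] For every family of at most $\aleph_1$ countable partial functions from $\omega_1$ to $\omega_1$, there is an uncountable partial function from $\omega_1$ to $\omega_1$ that agrees with each of them at only finitely many places.
\item[(P3)] Whenever $X,Z\subseteq[0,1]$, $|X|=\aleph_1$ and $|Z|\leqslant\aleph_1$, there is $g:Z\to\omega_1$ such that, for every strictly increasing $e:X\to Z$, the map $g\circ e$ takes every value in $\omega_1$ uncountably often.
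\end{itemize}

\begin{proposition}\label{prop:principles}
Assume \textup{(P1)--(P3)}. If $|L|\leqslant\aleph_1$ and $X$ is an uncountable set of reals, then $L\narrows(X,3)^2$.
\end{proposition}

\begin{proof}
We may assume that $|L|=|X|=\aleph_1$ and $X\subseteq[0,1]$. Write $L$ as the increasing union of countably infinite sets $L_\alpha$, for $\alpha<\omega_1$. Enumerate $L_\alpha$ as $\{d^\alpha_n:n<\omega\}$, and define $\pi_\alpha:L\to[0,1]$ by
\[
\pi_\alpha(x)=\sum\{2^{-n-1}:d^\alpha_n<x\}.
\]
Then $\pi_\alpha(x)<\pi_\alpha(y)$ whenever some $d\in L_\alpha$ satisfies $x\leqslant d<y$. Let $g_\alpha$ be given by (P3) for $X$ and $\pi_\alpha[L]$. For $x\in L$, define a function $f_x$ on the countable set $\{\alpha:x\notin L_\alpha\}$ by
\[
f_x(\alpha)=g_\alpha(\pi_\alpha(x)).
\]
Let $h$ be given by (P2) for these functions, and partition $\dom(h)$ into uncountable sets $S_\xi$, for $\xi<\omega_1$. For each $x\in L$, the set
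\[
F(x)=\{\xi: f_x(\alpha)=h(\alpha)\text{ for some }\alpha\in S_\xi\cap\dom(f_x)\}
\]
is finite. By (P1) we can choose $c(x)\in\omega\setminus\bigcup_{\xi\in F(x)}A_\xi$. Join $x$ and $y$ when $c(x)$ and $c(y)$ are adjacent in $E$. The resulting graph on $L$ is triangle-free.

Suppose that $e:X\to L$ is an embedding with independent range. Then $c[e[X]]$ is independent in $E$, so it is included in some $A_\xi$. Choose a countable $D\subseteq X$ such that, for all $a<b$ in $X$, some $d\in D$ satisfies $a\leqslant d<b$. A countable topologically dense subset of $X$, together with the points that have an immediate successor in $X$, will do. Take $\alpha\in S_\xi$ with $e[D]\subseteq L_\alpha$. Then $\pi_\alpha\circ e$ is strictly increasing, so $g_\alpha(\pi_\alpha(x))=h(\alpha)$ for uncountably many $x\in e[X]$. One such $x$ lies outside $L_\alpha$. For this $x$ we have $\xi\in F(x)$ and hence $c(x)\notin A_\xi$, a contradiction.
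\end{proof}

We turn to the forcing. An extension $W'$ of $W$ has the \emph{Laver property} over $W$ if, for every sequence $\langle Y_k:k<\omega\rangle\in W$ of finite sets and every $y\in W'\cap\prod_kY_k$, there is $S\in W$ with $y(k)\in S(k)\subseteq Y_k$ and $|S(k)|\leqslant2^k$ for all $k$.

We also use Shelah's $\aleph_2$-properness isomorphism condition ($\aleph_2$-p.i.c.). The following is sufficient for a poset $Q$ to satisfy it. For large regular $\chi$, whenever $M_0,M_1\prec H(\chi)$ are countable and contain $Q$, $j:M_0\to M_1$ is an isomorphism fixing $M_0\cap M_1$ pointwise, and $p\in Q\cap M_0$, there is $q\leqslant p,j(p)$ that is generic for both models and forces $j[\dot G\cap M_0]=\dot G\cap M_1$.

\begin{fact}[Shelah {\cite[Chapters III, VI and VIII, \S2]{Sh}}; see also \cite{Ab,BJ}]\label{fact:iteration}
Assume \textup{CH}. Consider a countable support iteration of proper posets of length $\omega_2$, and let $V_\alpha$ denote the extension by its first $\alpha$ steps.
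\begin{enumerate}
\item The iteration is proper. If $\cf(\alpha)=\omega_1$, every real of $V_\alpha$ lies in $V_\gamma$ for some $\gamma<\alpha$.
\item If $\alpha<\omega_2$ and the first $\alpha$ iterands have the $\aleph_2$-p.i.c., then \textup{CH} holds in $V_\alpha$. If all iterands have it, the iteration is $\aleph_2$-c.c., so every subset of $\omega_1$ in $V_{\omega_2}$ appears at an earlier stage. Proper posets of size $\aleph_1$ have the $\aleph_2$-p.i.c.
\item If all iterands have the Laver property, then $V_{\omega_2}$ has the Laver property over every $V_\alpha$.
\end{enumerate}
\end{fact}

Laver forcing \cite{Lav} consists of the trees $T\subseteq\pow{<\omega}{\omega}$ with a stem such that every node extending the stem has infinitely many immediate successors. It is proper, has the Laver property, and adds a real that eventually dominates all ground model functions from $\omega$ to $\omega$. Any sentence can be decided without lengthening the stem; see \cite[Section 7.3]{BJ}.

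The next lemma is a form of the main step in Laver's proof of the consistency of Borel's conjecture. Related uses of that argument appear in \cite{MT,RZ}.

\begin{lemma}\label{lem:laver}
Let $\ell$ be a Laver real over $W$, let $W'$ have the Laver property over $W[\ell]$, and let $y\in W'\cap\pow{\omega}{2}$. There is $U\subseteq\pow{\omega}{2}$, belonging to $W$ and countable there, that meets every closed set coded in $W$ which contains $y$.
\end{lemma}

\begin{proof}
There is $S\in W[\ell]$ with $y\rs\ell(k)\in S(k)\subseteq\pow{\ell(k)}{2}$ and $|S(k)|\leqslant2^k$ for all $k$. Work in $W$ with a name $\dot S$ such that each $\dot S(k)$ is forced to be a nonempty subset of $\pow{\dot\ell(k)}{2}$ of size at most $2^k$. Let $T$ be any condition. Below, $t$ ranges over its nodes extending the stem, and $k=|t|$.

Once $\dot\ell(k)$ is known, there are only finitely many possibilities for $\dot S(k)$. Shrinking $T$ level by level, we may thus assume that, whenever $t^\frown\langle n\rangle\in T$, the restriction of $T$ to that node forces $\dot S(k)=\{\sigma_{t,n,i}:i<2^k\}$ for certain $\sigma_{t,n,i}\in\pow{n}{2}$. By compactness, we may thin out the successors of each $t$ so that, for each $i$, the strings $\sigma_{t,n,i}$ converge to some $u_{t,i}\in\pow{\omega}{2}$ as $n$ grows. Let $U$ be the set of all $u_{t,i}$. By density, a condition $T$ prepared in this way belongs to the generic filter.

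Let $C$ be a closed set coded in $W$ and disjoint from $U$. There is a function $r\in W$ such that no $\sigma_{t,n,i}$ with $n\geqslant r(t)$ extends to a member of $C$. By genericity, $\ell(k)\geqslant r(\ell\rs k)$ for some $k$ beyond the stem of $T$. Then no member of $S(k)$ extends to a member of $C$, so $y\notin C$.
\end{proof}

A \emph{$P$-ideal} on a set is an ideal $\cI$ of countable subsets, containing all finite subsets, in which every countable subfamily has an upper bound under inclusion modulo finite sets, denoted $\subseteq^*$. A set is \emph{orthogonal} to $\cI$ if it has no infinite subset in $\cI$. The following forcing is due to Abraham and Todor\v{c}evi\'c \cite{AT}. We include the standard proof of the properties that we need.

\begin{lemma}\label{lem:AT}
Let $\cI$ be a $P$-ideal on a set of size $\aleph_1$ that is not a countable union of sets orthogonal to $\cI$. There is a proper poset $Q(\cI)$ with the $\aleph_2$-p.i.c.\ that adds no reals and adds an uncountable set all of whose countable subsets lie in $\cI$.
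\end{lemma}

\begin{proof}
Take the underlying set to be $\omega_1$. Call $H\subseteq\cI$ \emph{cofinal} if it is cofinal under $\subseteq^*$. If a countable union of families is cofinal, then so is one of them. Write $H[c]=\{a\in H:c\subseteq a\}$. A condition is a pair $p=\langle c_p,\cH_p\rangle$, where $c_p\in\cI$ and $\cH_p$ is a countable set of cofinal families. Let $q\leqslant p$ if $c_q$ end-extends $c_p$, $\cH_p\subseteq\cH_q$, and $H[c_q\setminus c_p]\in\cH_q$ for every $H\in\cH_p$.

For cofinal $H$, the set of $\gamma$ such that $H[\{\gamma\}]$ is not cofinal is orthogonal to $\cI$. Indeed, for infinite $b\in\cI$, the cofinal family $\{a\in H:b\subseteq^*a\}$ is covered by the families $H[\{\gamma\}]$ with $\gamma\in b$. Singletons are orthogonal too, so by hypothesis arbitrarily large ordinals can be added to any $c_p$. The union of the $c_p$ in the generic filter is therefore uncountable, and each of its countable subsets is included in some $c_p$.

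Let $M_0,M_1,j,p$ be as in the sufficient condition for the $\aleph_2$-p.i.c. Note that $j$ fixes all countable subsets of $\omega_1$ in $M_0$. Choose $b\in\cI$ with $a\subseteq^*b$ for all $a\in\cI\cap M_0$.

We claim that, for any $r\in Q(\cI)\cap M_0$, any dense $D\in M_0$ and any cofinite $b'\subseteq b$, there is $r'\leqslant r$ in $D\cap M_0$ with $c_{r'}\setminus c_r\subseteq b'$. Suppose not, and let
\[
H=\{a\in\cI:\text{no $r'\leqslant r$ in $D$ has }c_{r'}\setminus c_r\subseteq a\}\in M_0.
\]
For $a\in\cI\cap M_0$, the set $a\cap b'$ is cofinite in $a$, so it belongs to $M_0$, and by elementarity it belongs to $H$. By elementarity again, $H$ is cofinal. Extend $\langle c_r,\cH_r\cup\{H\}\rangle$ to some $r'\in D$. Then $H[c_{r'}\setminus c_r]$ is nonempty, contrary to the definition of $H$.

Enumerate the dense sets in $M_0$ as $\langle D_n:n<\omega\rangle$. We choose $p=p_0\geqslant p_1\geqslant\cdots$ in $M_0$, writing $c_n=c_{p_n}$, and a decreasing sequence of cofinite subsets $b_n$ of $b$. Arrange that each pair $\langle m,H\rangle$ with $H\in\cH_{p_m}\cup\cH_{j(p_m)}$ is considered at some step $n\geqslant m$. At that step, $H[c_n\setminus c_m]$ is cofinal, since $p_n\leqslant p_m$ and $j(p_n)\leqslant j(p_m)$. As $b$ has only countably many cofinite subsets, we can choose $b_n$ so that $H[(c_n\setminus c_m)\cup b_n]$ is cofinal. Then use the claim to find $p_{n+1}\in D_n\cap M_0$ with $c_{n+1}\setminus c_n\subseteq b_n$.

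The set $c=\bigcup_nc_n$ is included in $c_0\cup b$ and so lies in $\cI$. For each pair $\langle m,H\rangle$ as above, $H[c\setminus c_m]$ is cofinal. Thus $c$, together with all these families $H$ and $H[c\setminus c_m]$, is a condition below every $p_n$ and every $j(p_n)$. It lies below a member of $D\cap M_i$ for every dense $D\in M_i$ and $i<2$, and it forces $j[\dot G\cap M_0]=\dot G\cap M_1$. This gives the $\aleph_2$-p.i.c. The case $M_0=M_1$ shows that the poset is proper and adds no reals.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:forcing}]
Start with a model $V$ of CH. To each $\alpha<\omega_2$ of cofinality $\omega_1$ assign an ordinal $\beta(\alpha)<\alpha$, so that the values are unbounded in $\omega_2$. We define a countable support iteration of length $\omega_2$, with $V_\alpha$ as in Fact \ref{fact:iteration}.

If $\cf(\alpha)\neq\omega_1$, the iterand at stage $\alpha$ is Laver forcing. If $\cf(\alpha)=\omega_1$, let $\mathcal F_\alpha$ consist of the columns $\{\xi\}\times\omega_1$ and the countable partial functions from $\omega_1$ to $\omega_1$ in $V_{\beta(\alpha)}$. In $V_\alpha$, let $\cI_\alpha$ be the ideal of countable subsets of $\omega_1\times\omega_1$ that have finite intersection with every member of $\mathcal F_\alpha$. The iterand is $Q(\cI_\alpha)$, as the following claim permits.

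\begin{claim}
In $V_\alpha$, the ideal $\cI_\alpha$ satisfies the hypotheses of Lemma \ref{lem:AT}.
\end{claim}

\begin{proof}
By Fact \ref{fact:iteration}(1), every hereditarily countable set of $V_\alpha$ lies in $V_\gamma$ for some successor ordinal $\gamma$ with $\beta(\alpha)<\gamma<\alpha$. The Laver real added at stage $\gamma$ belongs to $V_\alpha$ and is dominating over $V_\gamma$.

Let $a_n\in\cI_\alpha$ for $n<\omega$, and let $\bigcup_na_n\subseteq\{w_i:i<\omega\}$. Take such a $V_\gamma$ containing both sequences, and let $d\in V_\alpha$ be dominating over it. Put $a=\bigcup_n(a_n\setminus\{w_i:i<d(n)\})$. For each $f\in\mathcal F_\alpha$, we have $a_n\cap f\subseteq\{w_i:i<d(n)\}$ for all but finitely many $n$. Hence $a\in\cI_\alpha$, and $\cI_\alpha$ is a $P$-ideal.

If $\omega_1\times\omega_1$ is covered by countably many sets, then one of them, say $Y$, has infinite intersection with infinitely many columns. Choose distinct ordinals $\xi_k$ and distinct points $\langle\xi_k,v_{k,i}\rangle\in Y$ for $k,i<\omega$. Take $V_\gamma$ as above containing this array, and $d\in V_\alpha$ dominating over it. A function contains at most one point of each column, so $\{\langle\xi_k,v_{k,d(k)}\rangle:k<\omega\}$ belongs to $\cI_\alpha$. Thus $Y$ is not orthogonal to $\cI_\alpha$.
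\end{proof}

By induction, CH holds at every stage before $\omega_2$ and every iterand has the $\aleph_2$-p.i.c. Every iterand also has the Laver property, since $Q(\cI_\alpha)$ adds no reals. By Proposition \ref{prop:principles}, it remains to verify (P1)--(P3) in $V_{\omega_2}$.

\smallskip
\textbf{Verification of (P1).} In $V$, let $E$ be the disjoint union of finite triangle-free graphs $E_k$, where $E_k$ has chromatic number greater than $k2^k$, and identify its vertex set with $\omega$. Let $\langle A_\xi:\xi<\omega_1\rangle$ list the sets $A\subseteq\omega$ in $V$ such that, for every $k$, the part of $A$ in $E_k$ is a union of at most $2^k$ independent sets. No $k$ of these cover $E_k$. If $I$ is an independent set in $V_{\omega_2}$, apply the Laver property over $V$ to the sequence of its traces on the $E_k$, with $Y_k$ the set of independent subsets of $E_k$. This shows that $I$ is included in some $A_\xi$.

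\smallskip
\textbf{Verification of (P2).} The given family is coded by a subset of $\omega_1$, so it is included in some $\mathcal F_\alpha$. The uncountable set added at stage $\alpha$ has finite intersection with every member of $\mathcal F_\alpha$. In particular it meets uncountably many columns. Choosing one of its points in each of these columns gives the required function.

\smallskip
\textbf{Verification of (P3).} Choose a successor ordinal $\alpha$ such that $X,Z\in W=V_\alpha$. Then $W$ satisfies CH, and Lemma \ref{lem:laver} applies with $W'=V_{\omega_2}$.

Let $\mathcal B$ be the countable set of nonempty open rectangles with rational corners. Let $C$ be the closed set of those $y\in\pow{\mathcal B}{2}$ for which there are no rectangles $I\times J$ and $I'\times J'$, both of value $1$, with $I<I'$ and $J'<J$. For $y\in C$, put
\[
\Gamma(y)=\{\langle a,z\rangle\in X\times Z: y(B)=1\text{ whenever }\langle a,z\rangle\in B\in\mathcal B\}.
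\]
There are no $\langle a,z\rangle,\langle a',z'\rangle\in\Gamma(y)$ with $a<a'$ and $z'<z$. So the vertical sections of $\Gamma(y)$ with more than one point span intervals with disjoint interiors, and there are only countably many of them. The same holds for horizontal sections. Let $\Gamma'(y)$ consist of the points of $\Gamma(y)$ that are alone in both their sections. For countable $U\subseteq C$, let $R_U=\bigcup_{u\in U}\Gamma'(u)$. All vertical and horizontal sections of $R_U$ are countable.

\begin{claim}\label{claim:cover}
For every strictly increasing $e:X\to Z$ in $V_{\omega_2}$, there is $U\subseteq C$, belonging to $W$ and countable there, such that $e\setminus R_U$ is countable.
\end{claim}

\begin{proof}
Let $y(B)=1$ exactly when $B$ meets the graph of $e$. Then $y\in C$ and $e\subseteq\Gamma(y)$. Apply Lemma \ref{lem:laver} to $y$, and let $U$ be the intersection of the resulting set with $C$. Each $\langle a,z\rangle\in e$ belongs to $W$. Hence $\{u\in C:\langle a,z\rangle\in\Gamma(u)\}$ is a closed set coded in $W$. It contains $y$, so it meets $U$. Thus $e\subseteq\bigcup_{u\in U}\Gamma(u)$. Being an injective function, $e$ has only countably many points in each $\Gamma(u)\setminus\Gamma'(u)$.
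\end{proof}

We finish with a diagonalisation in $W$. Using CH, let $\langle\langle U_\nu,\xi_\nu\rangle:\nu<\omega_1\rangle$ list every pair consisting of a countable subset of $C$ and a countable ordinal, each uncountably often. Recursively choose distinct $a_\nu\in X$ so that the countable sets
\[
Z_\nu=\{z:\langle a_\nu,z\rangle\in R_{U_\nu}\}
\]
are pairwise disjoint. At each step only countably many choices are excluded, because the horizontal sections of $R_{U_\nu}$ are countable. Let $g$ have value $\xi_\nu$ on $Z_\nu$ and value $0$ elsewhere.

Given $e$ in $V_{\omega_2}$ and $\xi<\omega_1$, take $U$ from Claim \ref{claim:cover}. For all but countably many of the $\nu$ with $\langle U_\nu,\xi_\nu\rangle=\langle U,\xi\rangle$, we have $e(a_\nu)\in Z_\nu$ and therefore $g(e(a_\nu))=\xi$. This proves (P3) and the theorem.
\end{proof}

\section{Countable scattered linear orders}\label{sec:countable}

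We now prove Theorem \ref{thm:countable}. As in the negative relations for ordinals of Specker \cite{Sp} and Schipperus \cite{Sc}, points are represented by finite sets of integers, and edges are defined by the way these sets interleave. Here the integers also carry signs, which distinguish limits from below from limits from above.

Give $T=\pow{\omega}{\{-1,0,1\}}$ the lexicographic order and the product topology. The relation $\leqslant$ is closed, and monotone sequences converge. Let $\supp(x)=\{i:x(i)\neq0\}$, and let $D$ be the set of $x\in T$ with finite support. Let $D_n$ consist of those $x\in D$ that begin with $n$ zeros followed by $1$. Call a set \emph{tame} if its closure is included in $D$. The closure of a tame subset of $D_n$ is included in $D_n$.

\begin{lemma}\label{lem:tame}
For every $n$, every countable scattered order is isomorphic to a tame subset of $D_n$.
\end{lemma}

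\begin{proof}
It suffices to find a tame copy, since we can then add a fixed prefix. By Hausdorff's theorem (see \cite[Chapter 5]{Ro}), the countable scattered orders are generated from the orders with at most one point by sums of types $\omega$ and $\omega^*$. Given tame sets $Y_k$, prefix the elements of $Y_k$ with $k$ zeros followed by $-1$. The union of the resulting sets is their $\omega$-sum. Its closure adds at most the zero sequence to the union of their closures, so it is tame. For an $\omega^*$-sum, use $1$ in place of $-1$.
\end{proof}

For $Y\subseteq T$, let $\partial^-Y$ be the set of $z\in T$ that lie in the closure of $\{y\in Y:y<z\}$. Put $\partial^-_0Y=Y$ and $\partial^-_{k+1}Y=\partial^-\partial^-_kY$. All these sets lie in the closure of $Y$, and $\partial^-_{k+1}Y\subseteq\partial^-_kY$ for $k\geqslant1$. Define $\partial^+_k$ in the same way, using limits from above.

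\begin{lemma}\label{lem:derivative}
Let $Y\subseteq T$.
\begin{enumerate}
\item If $\omega^k\leqslant Y$, then $\partial^-_kY\neq\emptyset$. If $(\omega^k)^*\leqslant Y$, then $\partial^+_kY\neq\emptyset$.
\item If $\omega^\omega\leqslant Y$, then $\bigcap_{k\geqslant1}\partial^-_kY\neq\emptyset$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $Y_0<Y_1<\cdots$ are nonempty subsets of $Y$ and that $z_j$ lies in the closure of $Y_j$. Then $z_j\leqslant z_{j+1}$ and $z_j<z_{j+3}$, so the $z_j$ converge to a point $z$ strictly above all of them.

We prove the first assertion of (1) by induction, the case $k=0$ being trivial. If $\omega^{k+1}\leqslant Y$, take each $Y_j$ of type $\omega^k$ and $z_j\in\partial^-_kY_j$. Then $z\in\partial^-_{k+1}Y$. The second assertion is symmetric. For (2), take $Y_j$ of type $\omega^j$ and $z_j\in\partial^-_jY_j$. For $j\geqslant k\geqslant1$ we have $z_j\in\partial^-_kY$, so $z\in\partial^-_{k+1}Y\subseteq\partial^-_kY$.
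\end{proof}

\begin{lemma}\label{lem:graph}
Let $L_n$, for $n<\omega$, be pairwise disjoint countable scattered orders. There is a triangle-free graph on their union in which a set $X$ contains an edge whenever $\omega^\omega\leqslant X\cap L_m$ for some $m$ and $(\omega^n)^*\leqslant X\cap L_n$ for infinitely many $n$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:tame}, assume that $L_n$ is a tame subset of $D_n$. There will be no edges inside any $L_n$. For $m<n$, join $x\in L_m$ to $y\in L_n$ if there are nonempty finite sets of integers
\[
a_0<b_0<a_1<b_1<\dots<a_n<b_n
\]
such that $\supp(x)=\bigcup_{i\leqslant n}a_i$, $\supp(y)=\bigcup_{i\leqslant n}b_i$, and
\[
x(\min a_i)=-1\quad\text{and}\quad y(\min b_i)=1\qquad\text{for }1\leqslant i\leqslant n.
\]

Suppose that $x\in L_l$, $y\in L_m$ and $z\in L_n$ form a triangle, where $l<m<n$. By a \emph{gap} we mean the open interval between two consecutive elements of $\supp(y)$. As $x$ is joined to $y$, exactly $m$ gaps meet $\supp(x)$, and $y$ has value $1$ at the right endpoint of each. As $y$ is joined to $z$, it has value $-1$ at the right endpoint of every gap that meets $\supp(z)$. So no gap meets both $\supp(x)$ and $\supp(z)$.

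Let $a_0<b_0<\dots<a_n<b_n$ witness the edge between $x$ and $z$, and put $p_i=\min a_i$. Then
\[
\min\supp(y)=m<n=\min b_0<p_1<\dots<p_n\leqslant\max\supp(x)<\max\supp(y).
\]
The supports of $x$ and $y$ are disjoint, so each of $p_1,\dots,p_n$ lies in a gap. Any two of them have a point of $\supp(z)$ between them, so they lie in different gaps. Hence $n\leqslant m$, a contradiction. The graph is therefore triangle-free.

Now let $X$ and $m$ be as in the statement, and write $X_n=X\cap L_n$. By Lemma \ref{lem:derivative}, choose $x_0\in\bigcap_{k\geqslant1}\partial^-_kX_m$. By tameness, $x_0\in D_m$. Choose $n>\max\supp(x_0)$ with $(\omega^n)^*\leqslant X_n$, and choose $y_0\in\partial^+_nX_n\subseteq D_n$. Then $m<n$, and the sets $a_0=\supp(x_0)$ and $b_0=\supp(y_0)$ satisfy $a_0<b_0$.

Suppose that $i<n$ and that we have $x_i\in\partial^-_{n-i}X_m$ and $y_i\in\partial^+_{n-i}X_n$, with supports $a_0\cup\dots\cup a_i$ and $b_0\cup\dots\cup b_i$, where $a_0<b_0<\dots<a_i<b_i$. Choose $x_{i+1}\in\partial^-_{n-i-1}X_m$ below $x_i$ and agreeing with $x_i$ up to and including $\max b_i$. Beyond that place $x_i$ vanishes. So $x_{i+1}$ adds to the support a nonempty finite set $a_{i+1}>b_i$, and $x_{i+1}(\min a_{i+1})=-1$. In the same way, choose $y_{i+1}\in\partial^+_{n-i-1}X_n$ above $y_i$ and agreeing with $y_i$ up to and including $\max a_{i+1}$. It adds a set $b_{i+1}>a_{i+1}$, and $y_{i+1}(\min b_{i+1})=1$. After $n$ steps, $x_n\in X_m$ and $y_n\in X_n$ are joined.
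\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:countable}]
Let $L$ have type $\tau$, and suppose that $\tau\arrows(\tau,3)^2$. If $L=A+B$, the complete bipartite graph between $A$ and $B$ shows that $L$ embeds into $A$ or into $B$. So Lemma \ref{lem:jullien} applies.

Suppose its first alternative holds. Then $L$ has no greatest element, and we can write $L=L_0+L_1+\cdots$ with all summands nonempty. Consider the graph given by Lemma \ref{lem:graph}, and let $X\subseteq L$ have type $\tau$. For each $r$, the set $X\cap\bigcup_{n\geqslant r}L_n$ is a nonempty final segment of $X$, so it contains a copy of $[u,v]$. This copy has endpoints and hence meets only finitely many $L_n$. The types $\omega^\omega$ and $(\omega^k)^*$ are additively indecomposable. Hence some $X\cap L_m$ embeds $\omega^\omega$, and some $X\cap L_n$ with $n\geqslant r$ embeds $(\omega^k)^*$ for infinitely many, and therefore all, $k$. As $r$ was arbitrary, $X$ contains an edge. This contradicts $\tau\arrows(\tau,3)^2$.

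Under the second alternative, write $L=\cdots+L_1+L_0$ and use initial segments instead. The argument is otherwise unchanged, because Lemma \ref{lem:graph} does not refer to the order between different summands.

The last assertion of the theorem follows because $\omega^\omega+(\omega^\omega)^*$ has a least and a greatest element.
\end{proof}

\section{Questions}\label{sec:questions}

One clique size is not covered by Theorem \ref{thm:main}.

\begin{question}
If $\kappa$ is weakly compact, can the type $\tau$ in Theorem \ref{thm:main} be chosen so that $\tau\arrows(\tau,\kappa)^2$?
\end{question}

The forcing in Section \ref{sec:forcing} is specific to $\aleph_1$.

\begin{question}
Can the conclusion of Theorem \ref{thm:LW} fail at a regular cardinal $\kappa>\aleph_1$?
\end{question}

Theorem \ref{thm:countable} also rules out $\kappa=\aleph_0$ in \cite[Question 7.4]{LW}, which concerns $\kappa$-scattered orders. We have not settled that question for uncountable $\kappa$. In the countable case, a finer problem remains.

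\begin{question}
Which countable order types embed into a countable scattered partition type?
\end{question}

\begin{thebibliography}{99}

\bibitem{Ab} U. Abraham, \emph{Proper forcing}, in: Handbook of Set Theory, Springer, 2010, 333--394.

\bibitem{AT} U. Abraham and S. Todor\v{c}evi\'c, \emph{Partition properties of $\omega_1$ compatible with CH}, Fund. Math. 152 (1997), 165--181.

\bibitem{BJ} T. Bartoszy\'nski and H. Judah, \emph{Set Theory: On the Structure of the Real Line}, A K Peters, 1995.

\bibitem{Ch} C. C. Chang, \emph{A partition theorem for the complete graph on $\omega^\omega$}, J. Combin. Theory Ser. A 12 (1972), 396--452.

\bibitem{CGW} W. Chen, S. Garti and T. Weinert, \emph{Cardinal characteristics of the continuum and partitions}, Israel J. Math. 235 (2020); arXiv:1801.00238.

\bibitem{DT} M. D\v{z}amonja and K. Thompson, \emph{A poset hierarchy}, Cent. Eur. J. Math. 4 (2006), 225--241.

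\bibitem{EH} P. Erd\H{o}s and A. Hajnal, \emph{On a classification of denumerable order types and an application to the partition calculus}, Fund. Math. 51 (1962), 117--129.

\bibitem{EMR} P. Erd\H{o}s, E. C. Milner and R. Rado, \emph{Partition relations for $\eta_\alpha$-sets}, J. London Math. Soc. (2) 3 (1971), 193--204.

\bibitem{ER} P. Erd\H{o}s and R. Rado, \emph{A partition calculus in set theory}, Bull. Amer. Math. Soc. 62 (1956), 427--489.

\bibitem{KW} L. D. Klausner and T. Weinert, \emph{The polarised partition relation for order types}, Q. J. Math. 71 (2020); arXiv:1810.13316.

\bibitem{LW} C. Lambie-Hanson and T. Weinert, \emph{Partitioning subsets of generalised scattered orders}, J. Math. Soc. Japan 71 (2019), 235--257. Results are numbered as in arXiv:1701.05791.

\bibitem{La} J. A. Larson, \emph{A short proof of a partition theorem for the ordinal $\omega^\omega$}, Ann. Math. Logic 6 (1973), 129--145.

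\bibitem{Lav} R. Laver, \emph{On the consistency of Borel's conjecture}, Acta Math. 137 (1976), 151--169.

\bibitem{MT} A. W. Miller and B. Tsaban, \emph{Point-cofinite covers in the Laver model}, Proc. Amer. Math. Soc. 138 (2010); arXiv:0910.4063.

\bibitem{RZ} D. Repov\v{s} and L. Zdomskyy, \emph{Products of Hurewicz spaces in the Laver model}, Bull. Symb. Log. 23 (2017); arXiv:1712.03899.

\bibitem{Ro} J. G. Rosenstein, \emph{Linear Orderings}, Academic Press, 1982.

\bibitem{Sc} R. Schipperus, \emph{Countable partition ordinals}, Ann. Pure Appl. Logic 161 (2010), 1195--1215.

\bibitem{Sh} S. Shelah, \emph{Proper and Improper Forcing}, second edition, Springer, 1998.

\bibitem{Sp} E. Specker, \emph{Teilmengen von Mengen mit Relationen}, Comment. Math. Helv. 31 (1957), 302--314.

\end{thebibliography}
\end{document}
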